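\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\scal{\mathrm{scal}}
\def\Vol{\mathrm{Vol}}
\def\diam{\mathrm{diam}}
\def\tr{\operatorname{tr}}
\def\dv{\,d\mathrm{vol}}
\def\secC{\mathrm{sec}^{\mathbb{C}}}
\def\e{\varepsilon}

\begin{document}

\title[Optimal volume growth and a Minkowski inequality]{Optimal volume growth and a Minkowski type inequality for manifolds with non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C21, 53E20.}
\keywords{volume growth, total scalar curvature, Euler characteristic, Ricci flow}

\begin{abstract}
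Chan and Lee showed that, under non-negative complex sectional curvature, quadratic average decay of the scalar curvature forces Euclidean volume growth of the universal cover. We relate curvature and volume at every rate of decay. For a complete metric on $\mathbb{R}^n$ with non-negative curvature operator, the volume ratio of a large ball is at least $c_n(1+k)^{-\lfloor n/2\rfloor}$, where $k$ is its scale-invariant average scalar curvature. The exponent is optimal, and non-negative complex sectional curvature suffices when $n\le 7$. The proof rests on a monotonicity formula for the Lipschitz--Killing curvatures along the Ricci flow. On closed manifolds this formula gives a sharp bound for the extinction time in terms of the volume and the Euler characteristic, and an intrinsic Minkowski inequality which is sharp in dimension four. As an application, we obtain the optimal lower bound for the volume growth of steady solitons with non-negative curvature operator.
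\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete non-compact Riemannian manifold. We attach to each ball the two scale-invariant numbers
\begin{equation}
k(x,r):=r^2\fint_{B_g(x,r)}\scal(g)\dv_g,\qquad v(x,r):=\frac{\Vol_g(B_g(x,r))}{r^n},
\end{equation}
and ask how small $v$ can be when $k$ is given. For K\"ahler manifolds with quasi-positive bisectional curvature, $k$ is bounded exactly when $v$ stays away from zero \cite{Ni2004,NiTam2013,Liu2016}, and Liu \cite{Liu2024} found sharp estimates relating the two. In the collapsed regime, Chen and Zhu \cite{ChenZhu2005} proved that positive bisectional curvature forces volume growth of order at least half the real dimension. These results depend on holomorphic and plurisubharmonic functions.

In the Riemannian setting, one direction is due to Petrunin \cite{Petrunin2009}: if $\mathrm{sec}\ge0$, then
\begin{equation}\label{eqn:pet}
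v(x,r)\,\bigl(1+k(x,r)\bigr)\le C_n .
\end{equation}
See \cite{Xu2026,Hu2026b} for recent refinements. Lower bounds for $v$ were obtained in dimension three in \cite{ChanLeeLi2026}, see also \cite{Hu2026a}, and then in all dimensions by Chan and Lee.

\begin{thm}[\cite{ChanLee2026}]\label{thm:CL}
If $(M^n,g)$ has non-negative complex sectional curvature and $\sup_{r>0}k(x_0,r)<+\infty$ for some $x_0\in M$, then its universal cover is diffeomorphic to $\mathbb{R}^n$ and has Euclidean volume growth.
\end{thm}

This theorem concerns the borderline rate only. It does not apply to paraboloids or to non-flat steady solitons, where $k$ is unbounded, and the curvature estimate behind it depends exponentially on $\sup k$.

In this work, we find the relation between $v$ and $k$ at every rate. We write $\Rm\ge0$ if the curvature operator is non-negative, and $\secC\ge0$ if $\Rm(z,w,\bar z,\bar w)\ge0$ for all complex vectors $z,w$. The first condition implies the second. Our main result is a reverse form of \eqref{eqn:pet}.

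\begin{thm}\label{thm:main}
Let $g$ be a complete metric on $M=\mathbb{R}^n$, $n\ge2$, and let $m=\lfloor n/2\rfloor$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\Rm\ge0$;
\item[(ii)] $\secC\ge0$ and $n\le7$.
\end{enumerate}
Then for each $x_0\in M$ there is $r_0>0$ such that, for all $r\ge r_0$,
\begin{equation}\label{eqn:main}
v(x_0,r)\ge c_n\bigl(1+k(x_0,r)\bigr)^{-m},
\end{equation}
where $c_n>0$ depends only on $n$. If $\secC\ge0$ and $n\ge8$, then \eqref{eqn:main} holds with the exponent $2m-2$ in place of $m$.
\end{thm}

No decay of the curvature is assumed, and \eqref{eqn:main} involves the curvature of a single ball.

\begin{rem}\label{rem:sharp}
The exponent $m$ is optimal. Consider surfaces $ds^2+\varphi(s)^2d\vartheta^2$ with $\varphi$ concave. If $\varphi'\to1/\lambda$, where $\lambda\ge1$, then the product of $j\ge1$ copies with $\mathbb{R}^{n-2j}$ has $\Rm\ge0$, and $v\asymp\lambda^{-j}$, $1+k\asymp\lambda$ for large $r$. Thus \eqref{eqn:pet} is sharp for $j=1$ and \eqref{eqn:main} is sharp for $j=m$. If instead $\varphi\sim s^{1-a}$ with $0<a\le1$ and $j=m$, then $k\asymp r^a$ and $v\asymp r^{-am}$. We do not know the optimal exponent when $n\ge8$ and only $\secC\ge0$ is assumed.
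\end{rem}

\begin{rem}
Non-negative sectional curvature is not enough. If $\eta_1,\eta_2,\eta_3$ is the standard coframe of $\mathbb{S}^3$, the Cheeger deformation
\[
ds^2+s^2(\eta_1^2+\eta_2^2)+\frac{s^2}{1+s^2}\,\eta_3^2
\]
of flat $\mathbb{R}^4$ has $\mathrm{sec}\ge0$, bounded $k$ and cubic volume growth.
\end{rem}

We deduce Theorem~\ref{thm:main} from an inequality for closed manifolds. On a two-sphere, the Ricci flow exists for the time $T=\mathrm{Area}/4\pi\chi$, and the total scalar curvature is $4\pi\chi$. Both identities survive as inequalities in every even dimension.

\begin{thm}\label{thm:closed}
Let $(N^{2m},h)$, $m\ge2$, be a closed connected manifold with $\Rm\ge0$ and $\chi(N)>0$. Let $T$ be the maximal existence time of its Ricci flow. Then
\begin{equation}\label{eqn:time}
\Vol_h(N)\ge(4\pi T)^m\chi(N),
\end{equation}
with equality if and only if the universal cover is a Riemannian product of $m$ two-spheres of equal area. Moreover,
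\begin{equation}\label{eqn:mink}
\left(\int_N\scal(h)\dv_h\right)^m\ge\frac{(4\pi m)^m}{(m-1)^{m-2}}\;\chi(N)\,\Vol_h(N)^{m-1}.
\end{equation}
When $m=2$, the constant in \eqref{eqn:mink} is $64\pi^2$, and the same products give equality.
\end{thm}

For the boundary of a convex body in $\mathbb{R}^{2m+1}$, an inequality of the form \eqref{eqn:mink} is one of the Minkowski--Alexandrov--Fenchel inequalities. The Gauss--Bonnet--Chern theorem alone bounds $\chi(N)$ by $\int\scal^m$, whereas \eqref{eqn:mink} uses only the $L^1$ norm. The Berger metrics on $\mathbb{S}^3$ have $\Rm>0$ and collapse with bounded curvature, so closed manifolds of odd dimension satisfy no such inequality.

Theorem~\ref{thm:main} has the following consequences. The first contains Theorem~\ref{thm:CL}.

\begin{cor}\label{cor:growth}
Let $(M^n,g)$ be complete and non-compact with $\secC\ge0$, and let $(\tilde M,\tilde g)$ be its universal cover. Put $q=m$ if $\Rm\ge0$ or $n\le7$, and $q=2m-2$ otherwise.
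\begin{enumerate}
\item[(a)] If $\Lambda:=\liminf_{r\to+\infty}k(x_0,r)<+\infty$, then the asymptotic volume ratio satisfies $\mathrm{AVR}(\tilde g)\ge c_n(1+\Lambda)^{-q}$.
\item[(b)] If $k(x_0,r)=O(r^a)$ with $0\le a<2$, then $\Vol_{\tilde g}(B_{\tilde g}(\tilde x_0,r))\ge c\,r^{n-aq}$ for some $c>0$ and all large $r$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:steady}
Let $(M^n,g)$ be a complete, non-compact, simply connected steady gradient Ricci soliton with $\Rm\ge0$, or with $\secC\ge0$ and $n\le7$. Then there is $c>0$ such that, for all large $r$,
\[
\Vol_g(B_g(x_0,r))\ge c\,r^{\lceil n/2\rceil}.
\]
\end{cor}

This rate is attained by a product of cigars, times a line if $n$ is odd. Corollary~\ref{cor:steady} is a Riemannian counterpart of the theorem of Chen and Zhu for solitons. Bamler, Chan, Ma and Zhang \cite{BCMZ2023} obtained the rate $r^{(n+1)/2}$ for steady solitons with bounded Nash entropy; here collapsing is allowed.

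As in \cite{CabezasWilking2015,ChanLee2026}, we pass to compact manifolds built from the Cheeger--Gromoll exhaustion and control their lifespan through the loss of volume. The use of the total scalar curvature for this purpose is taken from these works. The difference lies in how volume is recovered from the flow. In \cite{ChanLee2026} this is done through a pointwise curvature bound and an injectivity radius estimate. We instead show that the volume and the total scalar curvature are the first two members of a chain of curvature integrals. Each member dissipates at least a multiple of the next, and the last is the Euler characteristic. The chain is summarized by the formula
\begin{equation}\label{eqn:mono}
\frac{d}{dt}\int_N\tr\exp(2t\,\Rm)\dv\le0
\end{equation}
for closed Ricci flows with $\Rm\ge0$, where the exponential is taken in the algebra of double forms. Its ingredients are classical: Lovelock's variation formula, and the positivity of the Weitzenb\"ock operator due to Gallot and Meyer.

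\section{Reduction to Euclidean topology and odd dimension}

Throughout, $\mathcal{C}$ denotes either the cone $\{\Rm\ge0\}$ or the cone $\{\secC\ge0\}$, and $\mathrm{I}$ is the curvature tensor of the unit sphere. Both cones are convex and contain the non-negative operators. They are stable under restriction to subspaces and under products with a line, and are preserved by the Ricci flow on closed manifolds \cite{Hamilton1986,BrendleSchoen2009}. The symbols $c_n$ and $C_n$ stand for positive dimensional constants.

We first recall when the topological assumption of Theorem~\ref{thm:main} is automatic. The argument is that of \cite[Section 2]{ChanLee2026}.

\begin{lma}\label{lma:cover}
Suppose $(M^n,g)$ is complete and non-compact with $\secC\ge0$, and let $\tilde x_0\in\tilde M$ lie over $x_0$. Then $k_{\tilde g}(\tilde x_0,r)\le4^nk_g(x_0,r)$ for all $r>0$. If $\liminf_{r\to+\infty}r^{-2}k_g(x_0,r)=0$, then $\tilde M$ is diffeomorphic to $\mathbb{R}^n$.
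\end{lma}
\begin{proof}
The inequality is \cite[Lemma 2.2]{ChanLee2026}. By \cite[Theorem 1.2]{CabezasWilking2015}, $\tilde M$ is an isometric product $S\times F$, where $S$ is closed and $F$ is diffeomorphic to a Euclidean space. If $\dim S>0$, then $S$ is not flat, being simply connected. For large $r$, the ball $B_{\tilde g}(\tilde x_0,r)$ lies between $S\times B_F(r/2)$ and $S\times B_F(r)$. Volume comparison then gives $r^{-2}k_{\tilde g}(\tilde x_0,r)\ge2^{-n}\fint_S\scal>0$, contrary to the hypothesis.
\end{proof}

Next we show that it is enough to consider odd dimensions.

\begin{lma}\label{lma:odd}
If Theorem~\ref{thm:main} holds in dimension $2m+1$, then it holds in dimension $n=2m$.
\end{lma}
\begin{proof}
The product $M\times\mathbb{R}$ satisfies the hypotheses with the same $m$. Its ball of radius $r$ about $(x_0,0)$ contains $B_g(x_0,r/2)\times(-r/2,r/2)$ and is contained in $B_g(x_0,r)\times(-r,r)$. By volume comparison, its invariants satisfy $\hat v\le2v(x_0,r)$ and $\hat k\le2^{n+1}k(x_0,r)$.
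\end{proof}

\section{Compact approximation by convex hypersurfaces}\label{sec:appr}

In this section $n=2m+1\ge3$, and $g$ is a complete metric on $M=\mathbb{R}^n$ with $\Rm\in\mathcal{C}$. We replace a large ball by a closed manifold of dimension $2m$ with comparable volume and controlled total scalar curvature.

\subsection{Level sets of the Busemann function}

Write $d=d_g(x_0,\cdot)$, and let $\beta$ be the supremum of the Busemann functions of all rays from $x_0$. It is convex, proper and $1$-Lipschitz, with $\beta(x_0)=0$. Its non-empty sublevel sets are homotopy equivalent to $M$, hence contractible \cite{CheegerGromoll1972}. Long minimizing geodesics from $x_0$ make a small angle with some ray, so Toponogov's theorem gives $\beta/d\to1$ at infinity. We choose $r_0$ such that $\beta\ge0.99\,d$ wherever $d\ge r_0/4$.

Fix $r\ge r_0$ and rescale so that $r=1$. We abbreviate
\[
B=B_g(x_0,1),\qquad v=\Vol_g(B),\qquad k=k(x_0,1),
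\]
so that $\int_B\scal=vk$.

\begin{lma}\label{lma:level}
There is $\Lambda_0>0$ such that, for every small $\e>0$, there is a closed manifold $(\Sigma_\e^{2m},h_\e)$ with the homology of a sphere satisfying
\begin{enumerate}
\item[(i)] $\Rm(h_\e)+\Lambda_0\e\,\mathrm{I}\in\mathcal{C}$;
\item[(ii)] $\diam(h_\e)\le C_n$;
\item[(iii)] $\Vol(h_\e)\ge c_nv$;
\item[(iv)] $\int_{\Sigma_\e}\scal(h_\e)\dv\le C_nv(1+k)$.
\end{enumerate}
\end{lma}
\begin{proof}
For $\e\le10^{-3}$, the smoothing of Greene and Wu \cite{GreeneWu1979} provides a smooth function $f=f_\e$ on $B_g(x_0,2)$ with
\[
|f-\beta|\le\e,\qquad|\nabla f|\le1+\e,\qquad\nabla^2f\ge-\e g .
\]
The set $A=\{1/3\le f\le4/5\}$ is compact and lies in $\{1/4<d<1\}$. Let $w$ be the final unit tangent of a minimizing geodesic from $x_0$ to a point $x$ with $1/4\le d(x)\le1$. The Hessian bound along this geodesic gives
\begin{equation}\label{eqn:radial}
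\langle\nabla f,w\rangle\ge\frac{f(x)-f(x_0)}{d(x)}-\frac\e2\ge0.98 .
\end{equation}
In particular $f$ has no critical point in $A$. For $s\in[1/2,3/5]$ we put $\Omega_s=\{f\le s\}$ and $\Sigma_s=\partial\Omega_s$. We will take $\Sigma_\e=\Sigma_s$ for a suitable $s$.

\emph{Topology.} The inclusion $\Omega_s\subset\{f\le s+2\e\}$ is a homotopy equivalence, and it factors through the contractible set $\{\beta\le s+\e\}$. Hence $\Omega_s$ is contractible. By Poincar\'e--Lefschetz duality, $\Sigma_s$ has the homology of $\mathbb{S}^{2m}$.

\emph{Convexity.} Let $\psi=f_{10^{-3}}$, which does not depend on $\e$. Applying \eqref{eqn:radial} to both functions gives $|\nabla f-w|^2\le0.05$ and $|\nabla\psi-w|^2\le0.05$. It follows that $\partial_\nu\psi\ge1/2$ on $A$, where $\nu=\nabla f/|\nabla f|$. The level sets of $f$ in $A$ have second fundamental form $\mathrm{II}\ge-2\e$. In the metric
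\[
g_\e=e^{8\e\psi}g,
\]
their second fundamental form is a positive multiple of $\mathrm{II}+4\e(\partial_\nu\psi)g$, so they are convex. Since $g_\e-g=O(\e)$ in $C^2(\bar B)$, we have $\Rm(g_\e)+\Lambda_0\e\,\mathrm{I}\in\mathcal{C}$ on $\bar B$, with $\Lambda_0$ independent of $\e$. Let $h_\e$ be the metric induced by $g_\e$. The Gauss equation adds a non-negative operator to the ambient curvature, which proves (i). As $g_\e\to g$, it suffices to prove (ii) and (iii) for the metric induced by $g$.

\emph{Diameter.} Follow the flow of $-\nabla f$ to define $\pi:\{s\le f\le4/5\}\to\Sigma_s$. Each point flows for a time at most $1$, and the differential of the flow has norm at most $e^\e$. The map $d\pi$ is this differential followed by the orthogonal projection to $T\Sigma_s$. Hence $|d\pi|\le2$. By volume comparison, $\{f=7/10\}$ is covered by at most $C_n$ balls of radius $1/100$ centred on it, and these lie in the domain of $\pi$. Their images cover the connected manifold $\Sigma_s$, and each has intrinsic diameter at most $1/25$. This proves (ii).

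\emph{Volume.} Let $b$ be the Busemann function of one ray from $x_0$. On $B$, the function $u=(b+1)^2$ satisfies $|\nabla u|\le4$, and $\Delta u\ge2$ in the sense of distributions. Hence $\Vol(\Sigma_s)\ge\frac12\Vol(\Omega_s)$. Since $\Omega_s\supset B_g(x_0,1/4)$, (iii) follows from volume comparison.

\emph{Scalar curvature.} In this step everything is computed with $g_\e$. Let $\nu$ be the unit normal of the level sets, $H\ge0$ their mean curvature and $S$ their scalar curvature. On $A$,
\begin{gather*}
\mathrm{div}\,\nu=H,\qquad
\mathrm{div}(H\nu-\nabla_\nu\nu)=H^2-|\mathrm{II}|^2-\Ric(\nu,\nu),\\
S=\scal-2\Ric(\nu,\nu)+H^2-|\mathrm{II}|^2 .
\end{gather*}
Fix cut-off functions $\zeta,\zeta_1$ with values in $[0,1]$ and support in $(1/3,4/5)$, such that $\zeta=1$ on $[1/2,3/5]$ and $\zeta_1=1$ on the support of $\zeta$. Since $\nabla_\nu\nu\perp\nabla f$, integration by parts gives
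\begin{align*}
\int\zeta_1(f)H&=-\int\zeta_1'(f)|\nabla f|\le C_nv,\\
\int\zeta(f)S&=\int\zeta(f)\bigl(\scal-\Ric(\nu,\nu)\bigr)-\int\zeta'(f)H|\nabla f|\le C_nv(1+k)
\end{align*}
for small $\e$. In the second line we used $H\ge0$ and the first line. By (i), $S+1\ge0$ for small $\e$. The co-area formula and $|\nabla f|\le2$ now yield some $s\in[1/2,3/5]$ for which (iv) holds.
\end{proof}

\subsection{Ricci flowing of the level sets}

The error in (i) is removed by the following theorem of Bamler, Cabezas-Rivas and Wilking.

\begin{thm}[{\cite[Theorems 1 and 2]{BCW2019}}]\label{thm:BCW}
Given a dimension and $v_0>0$, there are $\tau,C>0$ with the following property. Let $(N,h)$ be a closed manifold of this dimension whose unit balls have volume at least $v_0$, and suppose $\Rm+\e\,\mathrm{I}\in\mathcal{C}$ for some $\e\in(0,1]$. Then the Ricci flow from $h$ exists on $[0,\tau]$ and satisfies $\Rm+C\e\,\mathrm{I}\in\mathcal{C}$ and $|\Rm|\le C/t$.
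\end{thm}

\begin{prop}\label{prop:appr}
If $m\ge2$, there is a closed connected manifold $(\Sigma^{2m},h)$ with $\chi(\Sigma)=2$ and $\Rm(h)\in\mathcal{C}$ such that
\[
\diam(h)\le C_n,\qquad\Vol(h)\ge c_nv,\qquad\int_\Sigma\scal(h)\dv\le C_nv(1+k).
\]
\end{prop}
\begin{proof}
Denote by $D_0,V_0,S_0$ the bounds in (ii), (iii) and (iv) of Lemma~\ref{lma:level}. By volume comparison, the unit balls of $h_\e$ have a lower volume bound independent of $\e$. Theorem~\ref{thm:BCW} gives flows $h_\e(t)$ on a fixed interval $[0,\tau]$ with $\mathrm{sec}\ge-C\e$. Here and below, $C$ is independent of $\e$. It follows that $\diam(h_\e(t))\le D_0+o(1)$ as $\e\to0$, and that the volumes are bounded above.

Let $G=\frac12\scal\cdot h-\Ric$. The lower bound on the sectional curvature makes $G+C\e h$ and $\Ric+C\e h$ non-negative, so their inner product is non-negative. Therefore
\[
\frac{d}{dt}\int\scal\dv=-2\int\langle G,\Ric\rangle\dv\le C'\e\int\scal\dv+C'\e^2 ,
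\]
with $C'$ independent of $\e$. Hence $\int\scal\dv\le S_0+o(1)$ on $[0,\tau]$, and $\Vol(h_\e(t))\ge V_0-tS_0-o(1)$.

At the time $t_1=\min\{\tau,V_0/2S_0\}$, the curvature, the diameter and the volume are all controlled independently of $\e$. By Shi's derivative estimates \cite{Shi1989} and Cheeger--Gromov compactness, a sequence $(\Sigma_{\e_j},h_{\e_j}(t_1))$ with $\e_j\to0$ converges smoothly. The limit has the required properties.
\end{proof}

\section{Monotonicity of curvature integrals along the Ricci flow}\label{sec:mono}

In this section $N$ is a closed manifold of dimension $d$.

\subsection{Double forms}

A double form of degree $p$ is an element of $\Lambda^p\otimes\Lambda^p$, which we also view as a bilinear form on $\Lambda^p$. The product and the trace are defined by
\[
(\alpha\otimes\alpha')(\gamma\otimes\gamma')=(\alpha\wedge\gamma)\otimes(\alpha'\wedge\gamma'),\qquad\tr(\alpha\otimes\alpha')=\langle\alpha,\alpha'\rangle .
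\]
The metric and the Ricci tensor have degree one. The curvature tensor has degree two: in an orthonormal frame,
\[
\Rm=\tfrac14\sum R_{abcd}\,(e_a\wedge e_b)\otimes(e_c\wedge e_d),
\]
where $R_{abab}$ is a sectional curvature. We study the functions
\begin{equation}
L_i=\tr(\Rm^i),\qquad Q_i=\tr(\Rm^i\cdot\Ric),\qquad i\ge0.
\end{equation}
Up to constants, the $L_i$ are the Lipschitz--Killing curvatures. We have $L_0=1$ and $2L_1=Q_0=\scal$. When $d=2m$, the Gauss--Bonnet--Chern theorem reads
\begin{equation}\label{eqn:GBC}
\int_NL_m\dv=(2\pi)^m\,m!\,\chi(N).
\end{equation}

The next lemma is the key algebraic fact. Its proof identifies $Q_i-2L_{i+1}$ with the trace of $\Rm^i$ against the Weitzenb\"ock operator on $2i$-forms. That operator is non-negative when $\Rm\ge0$, by Gallot and Meyer \cite{GallotMeyer1975}; we use Poor's expression of it as a sum of squares \cite{Poor1980}. The inequality $L_i\ge0$ is well known.

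\begin{lma}\label{lma:alg}
If $\Rm\ge0$, then $L_i\ge0$ and $Q_i\ge2L_{i+1}$ for all $i\ge0$. If $Q_1=2L_2$ at a point, then the image of $\Rm$ at that point consists of commuting elements of $\mathfrak{so}(d)$.
\end{lma}
\begin{proof}
Write $\Rm=\sum_j\omega^j\otimes\omega^j$ with two-forms $\omega^j=\frac12\sum\omega^j_{ab}\,e_a\wedge e_b$, so that $R_{abcd}=\sum_j\omega^j_{ab}\omega^j_{cd}$. Then
\[
\Rm^i=\sum_J\omega^J\otimes\omega^J,\qquad\omega^J=\omega^{j_1}\wedge\dots\wedge\omega^{j_i},
\]
and $L_i=\sum_J|\omega^J|^2\ge0$.

Let $\epsilon_a$ be exterior multiplication by $e_a$ and let $\iota_a$ be its adjoint. The operator $D_j=\sum\omega^j_{ab}\,\iota_a\epsilon_b$ is skew-adjoint. Up to sign, it is the action of $\omega^j\in\mathfrak{so}(d)$ on forms. For any form $\alpha$, the relation $\epsilon_b\iota_c=\delta_{bc}-\iota_c\epsilon_b$ gives
\begin{align*}
\sum_j|D_j\alpha|^2&=-\sum R_{abcd}\langle\iota_a\epsilon_b\iota_c\epsilon_d\alpha,\alpha\rangle\\
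&=\sum\Ric_{ad}\langle\epsilon_d\alpha,\epsilon_a\alpha\rangle+\sum R_{abcd}\langle\epsilon_b\epsilon_d\alpha,\epsilon_c\epsilon_a\alpha\rangle .
\end{align*}
In the last sum we antisymmetrize in $a,c$. By the first Bianchi identity, this replaces $R_{abcd}$ with $\frac12(R_{abcd}-R_{cbad})=\frac12R_{acbd}$. We obtain
\[
\sum_j|D_j\alpha|^2=\tr\bigl((\alpha\otimes\alpha)\,\Ric\bigr)-2\tr\bigl((\alpha\otimes\alpha)\,\Rm\bigr).
\]
Taking $\alpha=\omega^J$ and summing over $J$,
\begin{equation}
Q_i-2L_{i+1}=\sum_{j,J}|D_j\omega^J|^2\ge0 .
\end{equation}
For $i=1$, the terms $D_j\omega^l$ are the commutators of $\omega^j$ and $\omega^l$, up to sign.
\end{proof}

In low degree, a weaker form of Lemma~\ref{lma:alg} needs only the sectional curvature.

\begin{lma}\label{lma:alg-sec}
If $\mathrm{sec}\ge0$ and $i\in\{1,2\}$, then
\[
|\Rm^i|\le C_d\,L_i\qquad\text{and}\qquad|L_{i+1}|\le C_d\,Q_i .
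\]
\end{lma}
\begin{proof}
Call a symmetric double form $A$ \emph{admissible} if it satisfies the first Bianchi identity and $A(\xi,\xi)\ge0$ for all decomposable $\xi$. This property is stable under restriction to subspaces and under pull-back by linear maps. A symmetric double form which satisfies the Bianchi identity and vanishes on all such pairs $(\xi,\xi)$ is zero \cite{Thorpe1964,Kulkarni1972}. Since the trace can be computed in any orthonormal frame, an admissible form of trace zero vanishes. By compactness,
\begin{equation}\label{eqn:adm}
|A|\le C_d\tr A\qquad\text{for admissible }A .
\end{equation}

The form $A=\Rm^i$ satisfies the Bianchi identity \cite{Kulkarni1972}. If $\xi$ spans a subspace $E$, then $A(\xi,\xi)$ is a positive multiple of the Gauss--Bonnet integrand of $\Rm|_E$. This is non-negative for $i=1$ by assumption, and for $i=2$ by Milnor's theorem in dimension four \cite{Chern1955}. So $A$ is admissible, and \eqref{eqn:adm} gives the first inequality.

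For the second, choose a frame in which $\Ric$ is diagonal, with eigenvalues $\mu_a\ge0$, and write $A_{I,J}$ for the components of $A$. Then
\[
Q_i=\sum_a\mu_a\sum_{I\not\ni a}A_{I,I},
\]
and $L_{i+1}$ is a signed sum of the terms
\[
R_{abcd}\,A_{K\setminus\{a,b\},\,K\setminus\{c,d\}},\qquad|K|=2i+2,\quad\{a,b\},\{c,d\}\subset K .
\]
Fix $K$, and suppose first that all $\mu_a>0$. We pull back by the map $e_a\mapsto\mu_a^{-1/4}e_a$ on the span of $\{e_a\}_{a\in K}$. The diagonal entries of the pulled-back curvature tensor are $R_{abab}/\sqrt{\mu_a\mu_b}\le1$. By \eqref{eqn:adm},
\[
|R_{abcd}|\le C_d(\mu_a\mu_b\mu_c\mu_d)^{1/4}.
\]
After multiplication by $\prod_{a\in K}\mu_a^{1/2}$, the pull-back of $A$ has the entries
\[
(\mu_a\mu_b\mu_c\mu_d)^{1/4}A_{K\setminus\{a,b\},\,K\setminus\{c,d\}} .
\]
The diagonal ones are at most $Q_i$, because $\sqrt{\mu_a\mu_b}\le\max\{\mu_a,\mu_b\}$. By \eqref{eqn:adm}, all of them are at most $C_dQ_i$ in absolute value. The two bounds together give $|L_{i+1}|\le C_dQ_i$. If some $\mu_a$ vanishes, run the same argument with $\mu_a+\delta$ and let $\delta\to0$.
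\end{proof}

\subsection{Evolution of the curvature integrals}

For a Ricci flow $h(t)$ on $N$, define
\begin{equation}
F_i(t)=\frac{2^i}{i!}\int_NL_i\dv_{h(t)} .
\end{equation}
Then $F_0$ is the volume and $F_1$ is the total scalar curvature. If $d=2m$, then $F_m\equiv(4\pi)^m\chi(N)$ by \eqref{eqn:GBC}.

\begin{lma}\label{lma:evo}
We have $\displaystyle F_i'=-\frac{2^i}{i!}\int_NQ_i\dv$.
\end{lma}
\begin{proof}
This is Lovelock's variation formula \cite{Lovelock1971}, see also \cite{Labbi2008}. We include the short proof. We may assume $2i\le d$.

Fix a Euclidean vector bundle $E$ and isometries $e(t):(TN,h(t))\to E$ evolving by $\partial_te=-e\circ\Ric$. Regard $e$ as an $E$-valued one-form, and the curvature of the induced connection $\nabla$ on $E$ as a $\Lambda^2E$-valued two-form $\Omega$. For a double form $A$ of degree $p$, the top-degree form $A\,h^{d-p}/(d-p)!$ is the density $(\tr A)\dv$. Hence
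\[
L_i\dv=\frac{\Omega^i\,e^{d-2i}}{(d-2i)!}.
\]
We have $\partial_t\Omega=d^\nabla(\partial_t\nabla)$, $d^\nabla\Omega=0$ and $d^\nabla e=0$. So the terms containing $\partial_t\Omega$ are exact and integrate to zero. The terms containing $\partial_te$ add up to $-\tr(\Rm^i\cdot\Ric)\dv$.
\end{proof}

Lemmas~\ref{lma:alg} and \ref{lma:evo} give the monotonicity formula.

\begin{prop}\label{prop:chain}
Along a closed Ricci flow with $\Rm\ge0$, we have
\begin{equation}\label{eqn:chain}
F_i\ge0\qquad\text{and}\qquad F_i'\le-(i+1)F_{i+1}
\end{equation}
for all $i\ge0$. In particular $\sum_it^iF_i(t)$ is non-increasing for $t\ge0$, which is \eqref{eqn:mono}.
\end{prop}

\subsection{Estimate of the lifespan}

The following is the compact form of the argument in \cite{CabezasWilking2015,ChanLee2026}.

\begin{lma}\label{lma:life}
Let $h(t)$, $t\in[0,T)$, be a maximal Ricci flow on a closed connected non-flat manifold with $\secC\ge0$. If $T<+\infty$, then $F_0(t)\to0$ as $t\to T$. In any case $T\ge F_0(0)/F_1(0)$.
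\end{lma}
\begin{proof}
The volume and the diameter are non-increasing. If $T<+\infty$ and the volume has a positive limit, then volume comparison bounds the volume of unit balls from below on $[0,T)$. Theorem~\ref{thm:BCW}, applied at a time close to $T$, extends the flow beyond $T$, which is impossible.

By Lemmas~\ref{lma:alg-sec} and \ref{lma:evo}, $F_1$ is non-increasing. Hence $F_0(t)\ge F_0(0)-tF_1(0)$, and the bound on $T$ follows.
\end{proof}

\section{Volume non-collapsing from the Euler characteristic}

We now integrate the inequalities of Section~\ref{sec:mono} backwards from the extinction time.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The number $F_m=(4\pi)^m\chi(N)$ is a positive constant. By \eqref{eqn:chain}, $F_i(t)\ge(i+1)\int_t^TF_{i+1}$ for $i<m$. Thus $T$ is finite, and downward induction on $i$ gives
\begin{equation}\label{eqn:back}
F_i(t)\ge\binom mi F_m\,(T-t)^{m-i},\qquad0\le i\le m .
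\end{equation}
The case $i=0$, $t=0$ is \eqref{eqn:time}.

By \eqref{eqn:chain} and \eqref{eqn:back}, $-F_1'(t)\ge m(m-1)F_m(T-t)^{m-2}$. Since $F_0'=-F_1$ and $F_0\to0$ by Lemma~\ref{lma:life},
\begin{align*}
F_0(0)=\int_0^TF_1\,dt&=TF_1(0)+\int_0^T(T-t)F_1'(t)\,dt\\
&\le TF_1(0)-(m-1)F_mT^m .
\end{align*}
As a function of $T$, the right-hand side is largest when $m(m-1)F_mT^{m-1}=F_1(0)$. Its value there is $\frac{m-1}mTF_1(0)$. Hence
\[
F_0(0)^{m-1}\le\frac{(m-1)^{m-2}}{m^m}\cdot\frac{F_1(0)^m}{F_m},
\]
which is \eqref{eqn:mink}.

Suppose equality holds in \eqref{eqn:time}. Then \eqref{eqn:back} is an equality for $i=1$ and all $t$. Differentiating it and using \eqref{eqn:back} for $i=2$ gives $-F_1'\le2F_2$. Hence $Q_1=2L_2$ everywhere, and the image of $\Rm$ is abelian by Lemma~\ref{lma:alg}. For small $t>0$, this image is parallel by Hamilton's strong maximum principle \cite[Theorem 8.3]{Hamilton1986}, so it is the holonomy algebra. The universal cover therefore splits into surfaces and a flat factor. Since $\chi(N)>0$, there is no flat factor, and the Cheeger--Gromoll splitting theorem shows that the cover is compact. It is thus a product of $m$ two-spheres for all small $t>0$. The flow preserves this splitting, which therefore holds at $t=0$ as well.

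Finally, consider a product of two-spheres of areas $A_1,\dots,A_m$. It has $\chi=2^m$, volume $\prod A_j$, and $T=\min A_j/8\pi$. So equality holds in \eqref{eqn:time} exactly when the areas agree, and this is unaffected by finite quotients. If $m=2$ and both areas equal $A$, then both sides of \eqref{eqn:mink} are $256\pi^2A^2$.
\end{proof}

For the complex sectional curvature, we have the following substitute.

\begin{prop}\label{prop:closed-C}
Let $(N^{2m},h)$, $m\ge2$, be closed and connected with $\secC\ge0$ and $\chi(N)>0$. Put $\bar s=\fint_N\scal\dv$. Then
\[
\chi(N)\le C_m\Vol_h(N)\,\bar s^{\,m}\cdot
\begin{cases}
1&\text{if }m\le3,\\
\bigl(1+\diam(h)^2\,\bar s\bigr)^{m-2}&\text{if }m\ge4.
\end{cases}
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lma:life}, the flow exists on $[0,t_0)$, where $t_0=1/\bar s$. By Lemmas~\ref{lma:alg-sec} and \ref{lma:evo},
\[
F_i\ge0\quad\text{and}\quad F_i'\le-c_m|F_{i+1}|\qquad\text{for }i=0,1,2 .
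\]
If $m\le3$, integrating backwards from $t_0$ gives $F_0(0)\ge c_mt_0^mF_m$, as required.

Let $m\ge4$. Since $F_2$ is non-increasing, two integrations on $[0,t_0/2]$ give
\begin{equation}\label{eqn:F2}
F_2(t_0/2)\le C_mt_0^{-2}F_0(0).
\end{equation}
Let $\ell$ be Perelman's reduced distance based at a point of the time slice $3t_0/4$. At the time $t_0/2$ we have
\[
\min\ell\le m\qquad\text{and}\qquad|\nabla\ell|^2+\scal\le C_m\ell/t_0
\]
by \cite[Section 7.1 and (7.16)]{Perelman2002}. The second estimate uses the curvature condition only through the trace Harnack inequality, which holds for $\secC\ge0$ by Brendle \cite{Brendle2009}. Thus $\sqrt\ell$ is $C_mt_0^{-1/2}$-Lipschitz. The diameter is non-increasing, so at the time $t_0/2$,
\[
|\Rm|\le C_m\,\scal\le K:=C_mt_0^{-1}\bigl(1+\diam(h)^2/t_0\bigr).
\]
By Lemma~\ref{lma:alg-sec}, $|L_m|\le C_mK^{m-2}|\Rm^2|\le C_mK^{m-2}L_2$. The result follows from \eqref{eqn:GBC} and \eqref{eqn:F2}.
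\end{proof}

It remains to return to open manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lma:odd}, we may assume $n=2m+1$. Take $r\ge r_0$ and use the notation of Section~\ref{sec:appr}. If $m=1$, the Gauss--Bonnet theorem on $\Sigma_\e$ and Lemma~\ref{lma:level}(iv) give $8\pi\le C_nv(1+k)$.

If $m\ge2$, let $(\Sigma,h)$ be given by Proposition~\ref{prop:appr}. Its average scalar curvature satisfies $\bar s\le C_n(1+k)$, and hence
\[
\Vol(h)\,\bar s^{\,m}=\bar s^{\,m-1}\int_\Sigma\scal\dv\le C_nv(1+k)^m .
\]
The left-hand side is at least $c_n$, by \eqref{eqn:mink} in case (i) and by Proposition~\ref{prop:closed-C} in case (ii). This proves \eqref{eqn:main}. When $\secC\ge0$ and $m\ge4$, Proposition~\ref{prop:closed-C} and $\diam(h)\le C_n$ give $c_n\le v(1+k)^{2m-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
In both cases, Lemma~\ref{lma:cover} shows that $\tilde M$ is diffeomorphic to $\mathbb{R}^n$ and that $k_{\tilde g}\le4^nk_g$. We apply Theorem~\ref{thm:main} to $\tilde g$. For (a), we do so along radii $r_j\to+\infty$ with $k(x_0,r_j)\to\Lambda$. For (b), we use all large radii.
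\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steady}]
Let $\Ric=\nabla^2f$. Then $\Delta f=\scal\ge0$, and $\scal+|\nabla f|^2$ is a constant $\lambda^2$. Integrating $\Delta f$ against a cut-off function of $B_g(x_0,2r)$ gives
\[
\int_{B_g(x_0,r)}\scal\dv\le\frac\lambda r\,\Vol_g(B_g(x_0,2r)).
\]
By volume comparison, $k(x_0,r)\le2^n\lambda r$. Corollary~\ref{cor:growth}(b) with $a=1$ gives volume growth of order at least $n-m=\lceil n/2\rceil$.
\end{proof}

\end{document}
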